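\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{Dynamic Filters: False Negatives and Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bloom filters and cuckoo filters represent a set approximately, with false
positives but no false negatives. For static sets, the memory that can be saved
by also permitting false negatives is known exactly. For sets that change by
insertions and deletions, the known lower bounds depend on the absence of false
negatives. We determine the optimal space of a dynamic filter with false
positive rate $\eps=o(1)$ and arbitrary false negative rate $\delta$: it is
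$(1-\delta)\log_2\bigl(e(1-\delta)/\eps\bigr)\pm o(1)$ bits per key. Thus it is
optimal to ignore a fixed random part of the universe and store fingerprints for
the rest. We also determine the optimal space for all constant error rates, to
within an absolute constant factor, and find that supporting updates can
multiply it by an unbounded amount.
\end{abstract}

\section{Introduction}

A \emph{filter} answers membership queries for a set of at most $n$ keys using a
few bits per key, at the price of accepting each non-member with a small
probability~$\eps$. The Bloom filter~\cite{Blo70} does this with about
$1.44\log(1/\eps)$ bits per key. Carter et al.~\cite{CFG78} showed that
$\log(1/\eps)$ bits are necessary, and that one can come close to this bound by
storing a short \emph{fingerprint} of each key. The cuckoo filter~\cite{FAKM14}
is a practical arrangement of these fingerprints that also allows keys to be
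deleted. Eppstein~\cite{Epp16} proved that a simplified version of it succeeds
with high probability at loads close to one, so that its space approaches the
bound of Carter et al.\ up to lower-order terms. This leaves the question of how
small any filter with deletions can be.

For filters that never reject a member, much of the answer is now known. Lovett
and Porat~\cite{LP13} and Kuszmaul and Walzer~\cite{KW24} showed that dynamic
filters need $\Omega(n)$ more bits than static ones. Kuszmaul, Liang, and
Zhou~\cite{KLZ25} then proved that, when $\eps=o(1)$, the extra cost is exactly
$\log e\pm o(1)$ bits per key, so that fingerprints are optimal. In a wide range
of parameters this space can be achieved with constant time per
operation~\cite{BFK22}. For constant $\eps$, a gap remains between the lower
bound of Chen, Shen, and Yu~\cite{CSY26} and the entropy-coded fingerprints of
Blelloch et al.~\cite{BHK26}.

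These lower bounds use the fact that a filter must accept every key that could
belong to its set. They therefore say nothing about a filter that rejects a
member with some probability $\delta>0$, however small. Such \emph{false
negatives} arise naturally. A cuckoo filter has them if it responds to a failed
insertion by discarding a fingerprint, and a counting Bloom
filter~\cite{FCAB00} has them if a counter wraps around. For static sets they
are also useful. Following work of Pagh and Rodler~\cite{PR01} and of Hurley and
Waldvogel~\cite{HW07}, Guo and Li~\cite{GL26} showed that the optimal number of
bits per key is the relative entropy $D(1-\delta\,\|\,\eps)$. This is
$\delta\log(1/\delta)$ bits less, for small $\eps$, than the cost of discarding
a random $\delta$ fraction of the keys, because the filter can choose
\emph{which} keys to discard. To our knowledge, no lower bound beyond the static
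one was known for dynamic filters with false negatives.

We find the optimal tradeoff between space and both kinds of error. For
$\eps=o(1)$ and every $\delta\le 1-\eps$, a dynamic filter needs
\[
n(1-\delta)\log\frac{e(1-\delta)}{\eps}\pm o(n)
\]
bits, and this many suffice (Theorem~\ref{thm:main}). The theorem of Kuszmaul,
Liang, and Zhou is the case $\delta=0$. Our bound exceeds the static one by
$(1-\delta)\log e+\delta\log(1/\delta)+o(1)$ bits per key. So false negatives do
not remove the cost of deletions, and the freedom to choose which keys to
discard is worthless to a dynamic filter. The excess is largest at
$\delta=e^{-2}$, where it is about $1.64$ bits per key. (Ancheta~\cite{Anc78}
found a similar failure of lossy compression for linear source codes. We place
no restriction on how the filter works.)

For arbitrary constant error rates, we show that supporting updates multiplies
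the optimal space by
\[
\Theta\left(\log\left(2+\frac{\min(\eps,\delta)}{1-\eps-\delta}\right)\right),
\]
where the constant factors are absolute (Theorem~\ref{thm:all}).

Like the earlier lower bounds, ours use a filter to compress a random sequence
of keys. From~\cite{KLZ25} we take the idea that the decoder should replay
updates, and receive each key as a member of the difference of two accepted
sets. That paper controls these differences using the family of sets consistent
with a memory state, a tree of obfuscating updates, and an inequality of
Karamata. We instead run the filter as a queue and count how long each key of
the universe stays accepted. This needs no assumption about false negatives, and
for $\delta=0$ it gives a short proof that their bound holds even for first-in
first-out updates. A second idea, hiding the long-lived keys among many
short-lived ones, gives the exact dependence on~$\delta$.

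We do not determine the exact number of bits per key when $\eps$ is a constant;
that problem remains open even for $\delta=0$. Our upper bounds assume random
hash functions, and we do not analyze their running time. Our lower bounds hold
even when randomness and time are free.

\section{Preliminaries}

This section fixes the model, reviews the static bound, and describes the
structure that we will prove optimal. We write $\log$ for the logarithm to base
two, and take $0\log 0=0$.

\subsection{Dynamic filter}

A \emph{dynamic filter} with capacity $n$ maintains a subset $S$ of a universe
of $u$ keys. It has $M$ bits of memory and free access to a read-only random
\emph{seed}. An update inserts or deletes a key. A sequence of updates, starting
from the empty set, is \emph{legal} if it inserts only non-members, deletes only
members, and keeps $|S|\le n$. The memory after an update is an arbitrary
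function of the update, the previous memory, the seed, and the number of earlier
updates. The seed, the memory, and the number of updates also determine which
keys a query would accept, the \emph{accepted set}. We may assume that these
functions are defined on all inputs, legal or not.

The filter has \emph{error rates} $(\eps,\delta)$ \emph{for $T$ updates} if,
after any fixed legal sequence of at most $T$ updates, each non-member is
accepted with probability at most $\eps$ and each member is accepted with
probability at least
\[
\beta=1-\delta.
\]
The probabilities are over the seed. For $\delta=0$ this is the model
of~\cite{KLZ25,CSY26}. The same guarantees hold for a random legal sequence that
is independent of the seed. The \emph{density} of a set of keys is its size
divided by~$u$, and the accepted set has expected density at most
\[
\eps'=\eps+n/u.
\]

\subsection{Static filter}

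A static filter is built once, from the whole set. Guo and Li~\cite{GL26} proved
that, for fixed rates with $\beta>\eps$, as $n$ and $u/n$ tend to infinity, it
needs at least $nD(\beta\,\|\,\eps)-o(n)$ bits, where
\[
D(\beta\,\|\,\eps)=\beta\log\frac{\beta}{\eps}+\delta\log\frac{\delta}{1-\eps}.
\]
They also showed that this bound can be attained. The lower bound applies to
dynamic filters as well.

\subsection{Sampled fingerprint filter}
\label{sec:sampled}

The following structure is the fingerprint filter of Carter et al.~\cite{CFG78},
restricted to a random part of the universe. The seed declares each key,
independently, to be \emph{tracked} with probability~$\beta$. It also gives each
key an independent uniform fingerprint, one of
$F=\lceil(1+1/n)\beta^2n/\eps\rceil$ values. The memory holds the multiset of
fingerprints of the tracked members. Updates to untracked keys are ignored, and
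a key is accepted if it is tracked and its fingerprint is in the multiset. If
the multiset would ever have more than $c=\lceil\beta n+n^{2/3}\rceil$ elements,
the filter enters a special state in which it accepts everything from then on.

Suppose that $\log(1/\eps)\le n^{1/4}$ and $T\le 2^{n^{1/4}}$. Tracked members
are always accepted. By Hoeffding's inequality, the special state is reached
with probability at most $T\exp(-2n^{1/3})$, which is at most $\eps/(n+1)$ for
large~$n$. The probability that a non-member is tracked and shares its
fingerprint with a tracked member is at most $\beta^2n/F\le\eps n/(n+1)$. So the
error rates are $(\eps,\delta)$. There are
$\binom{F+c}{c}\le\bigl(e(1+F/c)\bigr)^c$ possible multisets, and therefore
\begin{equation}
\label{eq:upper}
M\le n\beta\log\bigl(e(2+\beta/\eps)\bigr)+o(n)
 \le n\beta\log(e\beta/\eps)+O(\eps n)+o(n).
\end{equation}

\subsection{Encoding arguments}

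Suppose that an encoder and a decoder share some random information, and that
the decoder can recover a random variable from a prefix-free message. Then the
expected length of the message is at least the entropy of the variable,
conditioned on the shared information~\cite{CT06}. Each part of our messages
will specify one element of a set that the decoder can compute from the earlier
parts. Such messages are prefix-free, and a part costs the logarithm of the size
of its set, rounded up.

We will also use the log-sum inequality. If $\kappa$ and $w$ are nonnegative
random variables, with $\kappa=0$ whenever $w=0$, then
\begin{equation}
\label{eq:logsum}
\E\Bigl[\kappa\log\frac{\kappa}{w}\Bigr]\ge \E[\kappa]\log\frac{\E[\kappa]}{\E[w]}.
\end{equation}

\begin{lemma}
\label{lem:list}
Suppose that the decoder knows a random set $A$ of expected density at most~$a$,
and that the expected fraction of a list of $g$ keys lying in $A$ is~$p$. Then
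the list can be sent with expected length at most
$g\log u-g\bigl(p\log(1/a)-2\bigr)+1$.
\end{lemma}

\begin{proof}
Send one bit per key to say whether it is in $A$. Then send all of the keys,
those in $A$ as elements of $A$ and the others as elements of the universe. If
$A$ has density $\alpha$ and contains a fraction $\kappa$ of the list, the
length is at most $g+g\log u-g\kappa\log(1/\alpha)+1$. By~\eqref{eq:logsum},
\[
\E[\kappa\log(1/\alpha)]\ge\E[\kappa\log(\kappa/\alpha)]\ge p\log(p/a)\ge p\log(1/a)-1.
\qedhere
\]
\end{proof}

\section{The workload and its runs}
\label{sec:workload}

Our hard sequence of updates maintains a queue of $K$ blocks of keys. Each block
is chosen at random from a pool that is $B$ times as large. Here $K$ and $B$ are
constants, which we will take large. Let
\[
m=\lfloor n/(K+B)\rfloor,\qquad n'=(K+B)m,\qquad R=K^2+3K,\qquad N=RBm.
\]
Choose a uniformly random list of $N$ distinct keys, and cut it into
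\emph{pools} $P_1,\dots,P_R$ of $Bm$ keys each. Independently, for each $t$, let
$J_t$ be a uniformly random list of $m$ distinct positions from
$\{1,\dots,Bm\}$. The \emph{block} $Q_t$ is the list of the keys at these
positions of~$P_t$. In round $t$, for $t=1,\dots,R$, we do the following, each
step in list order:
\begin{itemize}
\item If $t>K+1$, delete the keys of $Q_{t-K-1}$.
\item If $t>1$, delete the keys of $P_{t-1}$ that are not in $Q_{t-1}$.
\item Insert the keys of $P_t$.
\end{itemize}
This is a legal sequence of at most $2N=O(n)$ updates. We call the end of round
$t$ \emph{checkpoint}~$t$, and write $A_t$ for the accepted set at that moment.
A checkpoint $t\ge K+1$ is \emph{full}: its set consists of $P_t$ and
$Q_{t-K},\dots,Q_{t-1}$, and has $n'$ keys. The keys of $Q_j$ are members at
checkpoints $j,\dots,j+K$.

Let $\tau$ be one of the $K^2$ checkpoints with $2K+1\le\tau\le R-K$. Consider
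the block $Q_j$, where $j=\tau-k$ and $1\le k\le K$. We expect a key of this
block that is accepted at checkpoint $\tau$ to stay accepted until it is
deleted, and to have been rejected before it was inserted. That is, we expect it
to belong to
\[
W(\tau,k)=\bigl(A_\tau\cap A_{\tau+1}\cap\dots\cap A_{j+K}\bigr)\setminus A_{j-1}.
\]

This set is useful because it can be computed without knowing the blocks
$Q_j,\dots,Q_{\tau-1}$. Suppose that a decoder has the seed, the memory at
checkpoint~$\tau$, and the pairs $(P_t,J_t)$ for $t<j$ and for $t\ge\tau$. It
can find $A_{j-1}$ by running the filter from the beginning. It can also run the
filter forward from checkpoint $\tau$ to checkpoint $j+K$, since the only blocks
deleted in those rounds have indices at most $j-1$.

The set is also small on average, whatever the filter does. Fix the seed, the
workload, and a key $y$ of the universe. A \emph{run} of $y$ is a maximal
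interval of checkpoints $t$ with $y\in A_t$. If $y\in W(\tau,k)$, then $\tau$
lies in a run $[a,b]$ with $a\ge j$ and $b\ge j+K$. In terms of~$\tau$,
\[
a\le\tau\le\min\bigl(a+k,\;b-(K-k)\bigr).
\]
So the number of values of $\tau$ contributed by a run of length $\ell=b-a+1$ is
at most $k+1$, and is at most $\max(0,\ell-(K-k))$. In either case it is at most
$\ell(k+1)/(K+1)$: use the first bound if $\ell\ge K+1$, and the second
otherwise. Summing over all runs of all keys gives
\[
\sum_\tau|W(\tau,k)|\le\frac{k+1}{K+1}\sum_{t=1}^{R}|A_t|.
\]
Taking expectations, and dividing by the $K^2$ choices of $\tau$, proves the
following.

\begin{lemma}
\label{lem:runs}
If $\tau$ is chosen uniformly from $\{2K+1,\dots,R-K\}$, independently of the
seed and the workload, then the expected density of $W(\tau,k)$ is at most
\[
w_k=\Bigl(1+\frac3K\Bigr)\frac{k+1}{K+1}\,\eps'.
\]
\end{lemma}

\section{Analysis}
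\label{sec:analysis}

Throughout this section, $\eps=o(1)$, $\log(1/\eps)=o(n)$, and
$u=\omega(n/\eps)$. Thus $\eps'=(1+o(1))\eps$, and $L=\log(1/\eps')$ tends to
infinity. The rate $\delta$ may depend on $n$ in any way. We fix $K$ and
$B\ge2$, and let $n$ grow. The $o(\cdot)$ terms may depend on $K$ and $B$, but
from here on the constants in $O(\cdot)$ terms do not.

Our goal is the bound $M\ge n\beta\log(e\beta/\eps)-o(n)$. It holds trivially if
$\beta<\eps'$ or if $M>n(\beta L+2)$, so we assume that
\begin{equation}
\label{eq:assume}
\beta\ge\eps'\qquad\text{and}\qquad M\le n(\beta L+2).
\end{equation}
The keys of the workload have entropy at least $N\log(u-N)=N\log u-o(n)$.

We first show that a filter this small cannot afford to change its answers for
members. We then use this to compress each block, and finally add up the
savings.

\subsection{Consistency between checkpoints}

Let $v<v'$ be full checkpoints. Let $G$ be the list of keys that are members at
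both, and $G'$ the list of keys that are members at $v$ but not at~$v'$. These
lists have fixed lengths, with $|G|+|G'|=n'$. We may assume that $G$ is
nonempty. Let $p$ be the expected fraction of $G$ that lies in
$A_v\cup A_{v'}$.

We encode the keys of the workload, for a decoder that knows the seed and all of
the lists~$J_t$. Send the memory at checkpoint $v$, and send every key that is
not a member at $v$ using $\log u$ bits. Next, send $G'$ by
Lemma~\ref{lem:list}, using the set~$A_v$. The decoder now knows every update
between $v$ and $v'$, and can compute~$A_{v'}$. Finally, send $G$ by
Lemma~\ref{lem:list}, using the set $A_v\cup A_{v'}$, whose expected density is
at most $2\eps'$. Comparing the expected length with the entropy gives
\[
M+o(n)\ge|G'|(\beta L-2)+|G|\bigl(p(L-1)-2\bigr)\ge n'\beta L+|G|(p-\beta)L-3n.
\]
Since $(n-n')L=o(n)$, it follows from~\eqref{eq:assume} that
$|G|(p-\beta)\le 6n/L$ for large~$n$.

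Each of $A_v$ and $A_{v'}$ contains an expected fraction at least $\beta$
of~$G$. So the expected fraction of $G$ that lies in exactly one of them is at
most $2(p-\beta)$. We have shown:

\begin{lemma}
\label{lem:consistent}
For any two full checkpoints, the expected number of keys that are members at
both, but are accepted at only one, is at most $12n/L=o(m)$.
\end{lemma}

\subsection{Savings within each block}

Let $\tau$ be random as in Lemma~\ref{lem:runs}, fix $k$, and let $j=\tau-k$.
Suppose that the decoder has $\tau$, the seed, the memory at checkpoint $\tau$,
and the pairs $(P_t,J_t)$ for $t<j$ and $t\ge\tau$. We show how to send it
$(P_j,J_j)$. The direct method would take $Bm\log u+m\log(Bm)$ bits.

The accepted keys of $Q_j$ are cheap to send, because most of them lie in the
small set $W=W(\tau,k)$. We must pay to say which keys these are, and it is this
payment that makes the static bound smaller than ours. But we can recover part
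of it. The filter had to decide which keys of the pool to reject before it
learned $J_j$, and by Lemma~\ref{lem:consistent} it rarely changes its mind.
Therefore the positions of the rejected keys of $Q_j$ are also cheap to send.

Divide the $m$ keys of $Q_j$ into four classes:
\begin{enumerate}
\item those in $W$;
\item those in $A_\tau$ but not in $W$;
\item those in neither $A_\tau$ nor $A_j$;
\item those in $A_j$ but not in $A_\tau$.
\end{enumerate}
Let $\kappa_i$ be the fraction in class~$i$. Let $w$ and $\alpha$ be the
densities of $W$ and $A_\tau$, and let $\rho$ be the fraction of the pool $P_j$
that lies outside~$A_j$. The message has the following parts.
\begin{itemize}
\item The sizes of the classes, in $O(\log n)$ bits, and then the class of each
entry of~$Q_j$, in at most $m\sum_i\kappa_i\log(1/\kappa_i)$ bits.
\item For each entry of class 1, 2, or 4, its position in the pool, in
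$\log(Bm)$ bits.
\item The keys of class 1, as elements of $W$, and the keys of class 2, as
elements of~$A_\tau$. The decoder can compute both sets, as explained in
Section~\ref{sec:workload}.
\item All other keys of the pool, in order of position, in $\log u$ bits each.
The decoder now knows $P_j$ and all earlier rounds, so it can compute~$A_j$.
\item For each entry of class 3, its position, as one of the $\rho Bm$ positions
whose keys lie outside~$A_j$.
\end{itemize}
The total length is at most $Bm\log u+m\log(Bm)-ms+O(\log n)$, where
\[
s=\kappa_1\log\frac{\kappa_1}{w}+\kappa_2\log\frac{\kappa_2}{\alpha}
 +\kappa_3\log\frac{\kappa_3}{\rho}+\kappa_4\log\kappa_4 .
\]

Write $p_i=\E[\kappa_i]$ and $p=p_1+p_2$. The keys of $Q_j$ are members at
checkpoint $\tau$, and those of $P_j$ are members at checkpoint $j$, so
$p\ge\beta$ and $\E[\rho]\le\delta$. Also $\E[\alpha]\le\eps'$, and
$\E[w]\le w_k$ by Lemma~\ref{lem:runs}.

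Classes 2 and 4 are rare. A key of class 2 is either accepted at checkpoint
$j-1$, when it is not yet a member, or accepted at $\tau$ and rejected at one of
$\tau+1,\dots,j+K$, when it is still a member. The first event has probability
at most $\eps$, and Lemma~\ref{lem:consistent} bounds the second. A key of class
4 is accepted at only one of the full checkpoints $j$ and~$\tau$. Hence
$p_2=o(1)$ and $p_4=o(1)$.

We now bound the terms of $\E[s]$. The fourth is at least
$p_4\log p_4=-o(1)$. For the third, the inequality
$x\log(x/z)\ge(x-z)\log e$ gives
\[
\E\Bigl[\kappa_3\log\frac{\kappa_3}{\rho}\Bigr]\ge(p_3-\delta)\log e=(\beta-p)\log e-o(1).
\]
By~\eqref{eq:logsum}, the first two terms together are at least
\begin{align*}
p_1\log\frac{p_1}{w_k}+p_2\log\frac{p_2}{\eps'}
&=pL+p_1\log p_1+p_2\log p_2+p_1\log\frac{\eps'}{w_k}\\
&\ge p\log\frac{p}{\eps'}+\beta\log\frac{K+1}{k+1}-O(1/K)-o(1).
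\end{align*}
Here we used $p_1=p-o(1)$ and the uniform continuity of $x\log x$ on $[0,1]$.
The large quantity $L$ multiplies $p$ exactly, and not any error term.

Finally, the function $p\log(p/\eps')+(\beta-p)\log e$ has derivative
$\log(p/\eps')$, which is nonnegative for $p\ge\beta\ge\eps'$. So it is at least
its value at $p=\beta$. This gives our bound for one block.

\begin{lemma}
\label{lem:block}
Given the information above, the pair $(P_j,J_j)$ can be sent with expected
length at most
\[
Bm\log u+m\log(Bm)-m\Bigl(\beta\log\frac{\beta}{\eps'}+\beta\log\frac{K+1}{k+1}-O(1/K)\Bigr)+o(n).
\]
\end{lemma}

\subsection{Overall space bound}

It remains to encode the whole workload. Let the decoder share $\tau$, the seed,
and the lists $J_t$ for $t\notin\{\tau-K,\dots,\tau-1\}$. Each of the other $K$
lists has at least $((B-1)m)^m$ equally likely values. So the part of the
workload that is not shared has entropy at least
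\[
N\log u+Km\log(Bm)-O(Km/B)-o(n).
\]
The message begins with the memory at checkpoint~$\tau$. It continues with the
pools $P_t$ for $t\notin\{\tau-K,\dots,\tau\}$, using $\log u$ bits per key, and
then with $P_\tau$, sent by Lemma~\ref{lem:list} using the set~$A_\tau$. Last
come the pairs $(P_j,J_j)$ for $j=\tau-K,\dots,\tau-1$, in that order. The
decoder has what Lemma~\ref{lem:block} requires when it reaches each of them.
Comparing the expected length with the entropy,
\[
M\ge Bm(\beta L-2)+Km\,\beta\log\frac{\beta}{\eps'}
 +m\beta\sum_{k=1}^{K}\log\frac{K+1}{k+1}-O(m)-O(Km/B)-o(n).
\]
By Stirling's formula the sum is $K\log e-O(\log K)$. Also
$L\ge\log(\beta/\eps')$ and $(n-n')L=o(n)$. Choosing $K=B^2$, so that
$Bm\le n/B$, we obtain
\[
M\ge n\beta\log\frac{e\beta}{\eps}-O(n/B)-o(n).
\]
A filter that supports $\omega(n)$ updates supports the workload for every fixed
$B$, once $n$ is large. So we may let $B$ tend to infinity. Together
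with~\eqref{eq:upper}, this proves our main result.

\begin{theorem}
\label{thm:main}
Let $\eps=o(1)$ with $\log(1/\eps)\le n^{1/4}$, let $0\le\delta\le1-\eps$, and
let $u=\omega(n/\eps)$. Let $T=\omega(n)$ with $T\le2^{n^{1/4}}$. Then the
smallest number of bits in a dynamic filter with capacity $n$ and error rates
$(\eps,\delta)$ for $T$ updates is
\[
n(1-\delta)\log\frac{e(1-\delta)}{\eps}\pm o(n).
\]
The lower bound holds for all $T=\omega(n)$, and whenever $\eps=o(1)$ and
$\log(1/\eps)=o(n)$.
\end{theorem}

When $\delta=0$, most of the proof can be omitted. Take $B=1$ and
$J_t=(1,\dots,m)$, so that keys are deleted in the order of their insertion and
no positions need to be sent. Classes 3 and 4 are empty, and $p_2\le\eps$
without any use of Lemma~\ref{lem:consistent}. The same calculation, with $K$
tending to infinity, shows that $n\log(e/\eps)-o(n)$ bits are needed already for
first-in first-out updates.

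\section{Filters with large error rates}

We now let $\eps>0$ and $\delta\ge0$ be arbitrary constants, and write
\[
\gamma=1-\eps-\delta>0,\qquad \mu=\min(\eps,\delta),\qquad D=D(\beta\,\|\,\eps).
\]
The \emph{advantage} $\gamma$ measures how much more often the filter must
accept a member than a non-member. Differentiating with respect to $\eps$ shows
that
\[
D\ln2=\int_\eps^\beta\frac{\beta-z}{z(1-z)}\,dz .
\]
In this integral $\mu/2\le z(1-z)\le\mu+\gamma$. Thus $D=\Theta(\gamma^2/\mu)$
when $\mu\ge10\gamma$, and $D=\Omega(\gamma)$ otherwise. In the first case we
call the filter \emph{weak}. We show that a weak dynamic filter is larger than
a static one by a logarithmic factor.

\subsection{Counters with a threshold}

Suppose that $\mu\ge10\gamma$, and let $\lambda=(\mu/(10\gamma))^2\ge1$. We use
a counting Bloom filter~\cite{FCAB00} with one hash function and many keys per
counter. The seed declares each key to be tracked with probability $\mu$, and
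assigns it uniformly to one of $c=\lceil\mu n/\lambda\rceil$ counters. Each
counter stores its number of tracked members, modulo
$q=\lceil100\lambda^2\rceil$. We also store $|S|$ exactly. Updates maintain this
information without error, and it takes
$O\bigl(n(\gamma^2/\mu)\log(\mu/\gamma)\bigr)$ bits for large~$n$.

If $S$ is empty we reject every query. Otherwise let $p=\mu/c$, which is at most
$1/10$ for large~$n$. Let $Y$ and $Y'$ be binomial variables with success
probability $p$ and with $|S|$ and $|S|-1$ trials. Let $z$ be a most likely
value of $Y'$, and let $\alpha=\Pr[Y>z]$. A tracked key is accepted if its
counter exceeds~$z$. For a tracked non-member this has probability at
most~$\alpha$. For a tracked member it has probability at least
\[
\Pr[Y'\ge z]-\Pr[1+Y'\ge q]=\alpha+(1-p)\Pr[Y'=z]-\Pr[1+Y'\ge q].
\]
The mean and variance of $Y'$ are at most~$\lambda$. By Chebyshev's inequality,
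with probability at least $3/4$ it takes one of at most $5\sqrt\lambda$ values,
so $\Pr[Y'=z]\ge0.15/\sqrt\lambda$. By Markov's inequality,
$\Pr[1+Y'\ge q]\le0.02/\sqrt\lambda$. Thus a tracked member is accepted with
probability at least $\alpha+0.1/\sqrt\lambda=\alpha+\gamma/\mu$.

An untracked key is accepted at random, with probability
$(\eps-\mu\alpha)/(1-\mu)$. This lies in $[0,1]$ because
$\mu\le\eps\le1-\mu$. Overall, non-members are accepted with probability at most
$\eps$, and members with probability at least $\eps+\gamma=\beta$.

\begin{lemma}
\label{lem:counters}
If $\mu\ge10\gamma$ and $n$ is large, there is a dynamic filter with error rates
$(\eps,\delta)$, for any number of updates, that uses
$O\bigl(n(\gamma^2/\mu)\log(\mu/\gamma)\bigr)$ bits.
\end{lemma}

\subsection{Variance within a queue}

For the matching lower bound we again use a queue. In place of dividing a run
among its checkpoints, we divide the variance of an answer among the keys that
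influence it. The logarithm then comes from a harmonic sum over time scales, as
it does in the lower bound of Braverman, Garg, and Woodruff for the coin
problem~\cite{BGW20}.

Suppose that $\mu\ge10\gamma$ and $u\ge n^3$. Let $x_1,\dots,x_{3n}$ and $y$ be
independent uniform keys. They are distinct except with probability $O(1/n)$. In
step $t$, delete $x_{t-n}$ if $t>n$, and then insert~$x_t$. This makes $5n$
updates in all. Let $\sigma_t$ and $A_t$ be the memory and the accepted set
after step~$t$. For $n<t\le3n$, define
\[
\pi_t=\Pr[y\in A_t],\qquad g_t=\min_{t-n<i\le t}\Pr[x_i\in A_t]-\pi_t .
\]
For large $n$ we have $g_t\ge\gamma/2$. Also $\pi_t\le\eps+o(1)$ and
$1-\pi_t\le\delta+g_t+o(1)$. Define the \emph{score} $a_t(\cdot)$ of a key to be
$\gamma/(2g_t)$ if the key is in $A_t$, and zero otherwise. Scores lie in
$[0,1]$, and for $t-n<i\le t$ they satisfy
\begin{equation}
\label{eq:score}
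\E[a_t(x_i)]-\E[a_t(y)]\ge\frac\gamma2,\qquad
\operatorname{Var}[a_t(y)]\le\Bigl(\frac{\gamma}{2g_t}\Bigr)^2\min(\pi_t,1-\pi_t)\le2\mu .
\end{equation}

For $j\le t$, let the function $a_t^j$ be the conditional expectation of the
function $a_t$, given the seed and $x_1,\dots,x_j$. The values
$a_t^0(y),\dots,a_t^t(y)$ form a martingale ending at $a_t(y)$. Its increments
are orthogonal, and their second moments sum to at most $2\mu$. Each increment
lies in at most $k$ intervals of $k$ consecutive steps, so
\begin{equation}
\label{eq:variance}
\sum_{\tau=k}^{t}\E\Bigl[\bigl(a_t^\tau(y)-a_t^{\tau-k}(y)\bigr)^2\Bigr]\le2\mu k .
\end{equation}

Choose $\tau$ uniformly from $\{n+1,\dots,2n\}$. For $1\le k\le n$, let $I_k$ be
the mutual information, in natural units, between $x_{\tau-k+1}$ and
$\sigma_\tau$, conditioned on $\tau$, the seed, and $x_1,\dots,x_{\tau-k}$. By
the chain rule, $\sum_kI_k\le M\ln2$.

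Fix $k\le n/2$, choose $t$ uniformly from $\{\tau,\dots,\tau+n-k\}$, and let
$\Delta=a_t^\tau-a_t^{\tau-k}$. The keys deleted in steps $\tau+1,\dots,t$ all
have indices at most $\tau-k$. Therefore the function $\Delta$ is determined by
\[
Z=(\text{seed},\tau,t,x_1,\dots,x_{\tau-k},\sigma_\tau).
\]
The key $x=x_{\tau-k+1}$ is a member after step~$t$. It is determined by the
first $\tau$ keys and is independent of the first $\tau-k$, so
$\E[a_t^\tau(x)]=\E[a_t(x)]$ and $\E[a_t^{\tau-k}(x)]=\E[a_t(y)]$.
By~\eqref{eq:score}, $\E[\Delta(x)]\ge\gamma/2$. On the other hand,
$\E[\Delta(y)]=0$. Summing~\eqref{eq:variance} over the at most $2n$ possible
values of~$t$, and dividing by the $n(n-k+1)$ equally likely pairs $(\tau,t)$,
gives $\E[\Delta(y)^2]\le8\mu k/n$.

Now $I_k$ is the relative entropy of the distribution of $(Z,x)$ with respect to
that of $(Z,y)$. By the Donsker--Varadhan inequality, it is at least
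$\E[f(Z,x)]-\ln\E[e^{f(Z,y)}]$ for every bounded function~$f$. Take
$f=\theta\Delta$ with $0\le\theta\le1$. Since $|\Delta|\le1$, and
$e^z\le1+z+z^2$ for $|z|\le1$,
\[
I_k\ge\frac{\theta\gamma}{2}-\theta^2\,\frac{8\mu k}{n}.
\]
For $k\ge\gamma n/(32\mu)$ we may choose $\theta=\gamma n/(32\mu k)$, which gives
$I_k\ge\gamma^2n/(128\mu k)$. Adding these bounds for
$\gamma n/(32\mu)\le k\le n/2$ proves:

\begin{lemma}
\label{lem:weak}
If $\mu\ge10\gamma$ and $u\ge n^3$, every dynamic filter with error rates
$(\eps,\delta)$ for $5n$ updates uses at least
$\frac{\gamma^2}{128\mu}\,n\log\frac{16\mu}{\gamma}-o(n)$ bits.
\end{lemma}

\subsection{All constant error rates}

These two lemmas, with the sampled fingerprint filter, cover the whole range.

\begin{theorem}
\label{thm:all}
Fix $\eps>0$ and $\delta\ge0$ with $\eps+\delta<1$. Let $n$ be sufficiently
large, $u\ge n^3$, and $5n\le T\le2^{n^{1/4}}$. Then the smallest number of bits
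in a dynamic filter with capacity $n$ and error rates $(\eps,\delta)$ for $T$
updates is
\[
\Theta\left(n\,D(1-\delta\,\|\,\eps)\,
 \log\Bigl(2+\frac{\min(\eps,\delta)}{1-\eps-\delta}\Bigr)\right),
\]
with constant factors that do not depend on $\eps$ or~$\delta$.
\end{theorem}

\begin{proof}
If $\mu\ge10\gamma$, then $D=\Theta(\gamma^2/\mu)$, and the result follows from
Lemmas~\ref{lem:counters} and~\ref{lem:weak}. Otherwise the logarithm is
$\Theta(1)$ and $\gamma=O(D)$. The static bound gives $\Omega(nD)$, so it
suffices to construct a filter with $O(n(D+\gamma))$ bits.

If $\eps\le\beta/2$, then by~\eqref{eq:upper} the sampled fingerprint filter
uses $O(n\beta\log(\beta/\eps))$ bits. This is small enough, because
\[
\beta\log(\beta/\eps)=D+\delta\log(1+\gamma/\delta)\le D+\gamma\log e,
\]
where the middle term is zero if $\delta=0$.

If $\eps>\beta/2$, then $2\gamma<\beta$. Use the sampled fingerprint filter with
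$(\gamma,2\gamma)$ in place of $(\eps,\beta)$, which takes $O(\gamma n)$ bits.
Let the seed also mark some untracked keys, so that each key is marked with
probability $\beta-2\gamma$, and accept every marked key. Members are then
accepted with probability at least $\beta$, and non-members with probability at
most $\gamma+\beta-2\gamma=\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anc78}
T.~C. Ancheta.
Bounds and techniques for linear source coding (thesis abstract).
\emph{IEEE Trans. Inform. Theory}, 24(2), 1978.

\bibitem{BFK22}
M.~A. Bender, M.~Farach-Colton, J.~Kuszmaul, W.~Kuszmaul, and M.~Liu.
On the optimal time/space tradeoff for hash tables.
In \emph{Proc. STOC}, 2022.

\bibitem{BHK26}
G.~E. Blelloch, Y.~Hu, W.~Kuszmaul, T.~Li, and R.~Zhou.
Dynamic entropy-encoded arrays in $O(1)$ time with nearly optimal space.
arXiv:2608.06066, 2026.

\bibitem{Blo70}
B.~H. Bloom.
Space/time trade-offs in hash coding with allowable errors.
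\emph{Commun. ACM}, 13(7):422--426, 1970.

\bibitem{BGW20}
M.~Braverman, S.~Garg, and D.~P. Woodruff.
The coin problem with applications to data streams.
In \emph{Proc. FOCS}, 2020.

\bibitem{CFG78}
L.~Carter, R.~Floyd, J.~Gill, G.~Markowsky, and M.~Wegman.
Exact and approximate membership testers.
In \emph{Proc. STOC}, 1978.

\bibitem{CSY26}
Q.~Chen, Z.~Shen, and Z.~Yu.
Beyond the static barrier for ordinary dynamic approximate membership.
arXiv:2608.22413, 2026.

\bibitem{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, 2nd edition, 2006.

\bibitem{Epp16}
D.~Eppstein.
Cuckoo filter: simplification and analysis.
In \emph{Proc. SWAT}, 2016.

\bibitem{FAKM14}
B.~Fan, D.~G. Andersen, M.~Kaminsky, and M.~Mitzenmacher.
Cuckoo filter: practically better than Bloom.
In \emph{Proc. CoNEXT}, 2014.

\bibitem{FCAB00}
L.~Fan, P.~Cao, J.~Almeida, and A.~Z. Broder.
Summary cache: a scalable wide-area web cache sharing protocol.
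\emph{IEEE/ACM Trans. Networking}, 8(3):281--293, 2000.

\bibitem{GL26}
A.~Guo and J.~Li.
Hallucination is a consequence of space-optimality: a rate-distortion theorem
for membership testing.
In \emph{Proc. ICML}, 2026. arXiv:2602.00906.

\bibitem{HW07}
P.~Hurley and M.~Waldvogel.
Bloom filters: one size fits all?
In \emph{Proc. IEEE LCN}, 2007.

\bibitem{KLZ25}
W.~Kuszmaul, J.~Liang, and R.~Zhou.
Fingerprint filters are optimal.
In \emph{Proc. FOCS}, 2025. arXiv:2510.18129.

\bibitem{KW24}
W.~Kuszmaul and S.~Walzer.
Space lower bounds for dynamic filters and value-dynamic retrieval.
In \emph{Proc. STOC}, 2024.

\bibitem{LP13}
S.~Lovett and E.~Porat.
A space lower bound for dynamic approximate membership data structures.
\emph{SIAM J. Comput.}, 42(6):2182--2196, 2013.

\bibitem{PR01}
R.~Pagh and F.~F. Rodler.
Lossy dictionaries.
In \emph{Proc. ESA}, 2001.

\end{thebibliography}

\end{document}
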